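\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times,amsmath,amsthm,amssymb,booktabs,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\Ex}{\mathbb{E}}

\title{\bf The Proportionality Degree of Thiele's Sequential Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two greedy versions of Proportional Approval Voting (PAV) that Thiele proposed in 1895. Sequential PAV adds candidates one at a time, and reverse sequential PAV deletes them one at a time. How well they represent a cohesive group that deserves $\ell$ of the $k$ seats has remained open. For the first rule, a guarantee linear in $\ell$ was known only for $k\le 200$, from numerically solved linear programs. For the second, the proportionality degree was unknown. We prove that sequential PAV gives every such group an average satisfaction above $2\ell/3-1$, for every $k$, and that the slope $2/3$ cannot be raised above $7/9$. The rule also satisfies EJR+ within a factor of $3/2$. In contrast, the proportionality degree of reverse sequential PAV is zero for all $\ell<k$: it can leave a cohesive group of 99\% of the voters with an average satisfaction arbitrarily close to zero.
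\end{abstract}

\section{Introduction}

A committee elected from approval ballots is \emph{proportional} if each group of like-minded voters approves a share of it that matches the size of the group. The classic way to achieve this is Proportional Approval Voting (PAV), which maximizes a sum of harmonic numbers \citep{thiele}. Under PAV, a cohesive group that is large enough for $\ell$ seats approves more than $\ell-1$ winners on average, and this is essentially the best possible \citep{aziz18}. The guarantee that a rule offers in this sense is called its \emph{proportionality degree} \citep{skowron21}.

Many applications, however, need a whole ranking. A party list is drawn up before the number of seats is known, and a deliberation platform does not know how many proposals a user will read. Every prefix of the ranking should then be proportional \citep{rankings}. PAV does not produce a ranking, but Thiele's two greedy versions of it do. \emph{Sequential PAV} builds the ranking from the top, and was once used in Swedish parliamentary elections \citep{janson16}. \emph{Reverse sequential PAV} builds it from the bottom.

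Both rules do well in experiments, yet their worst-case behavior has not been understood. \citet{rankings} showed that under sequential PAV, a cohesive group with an $\alpha$ fraction of the voters reaches average satisfaction $\lambda$ within $O(\lambda^2/\alpha^2)$ positions, whereas proportionality asks for about $\lambda/\alpha$. \citet{skowron21} solved a linear program for each committee size $k\le 200$ and obtained a proportionality degree of roughly $0.7\ell-1$ in that range. The computed slopes decrease with $k$, so they leave open whether any positive slope works for all $k$. For reverse sequential PAV, the proportionality degree is left open in the book of \citet{book}.

\subsection{Our Contributions}

We answer both questions, and the two answers are opposite (Table~\ref{tab}).

In Section~\ref{sec:seq}, we show that sequential PAV has proportionality degree at least $2\ell/3-1$ for every committee size. This replaces the quadratic bound for rankings by $\lceil 3(\lambda+1)/(2\alpha)\rceil$, and it yields a $3/2$-approximation of EJR+ and a constant-factor approximation of the core. An explicit family of elections shows that the slope is at most $7/9$. We do not determine its exact value.

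One step of our proof resembles the argument by which \citet{phillips} prove that local search for PAV satisfies EJR+ in temporal voting. They add up the harmonic gains of many alternative moves, each backed by a different set of voters, and regroup the sum voter by voter. A greedy committee is not a local optimum, so this argument does not apply to it directly. Instead, we form a similar sum at \emph{every} step of the rule, taking as alternative moves the candidates that will be elected later. The resulting inequalities can be integrated in closed form.

In Section~\ref{sec:rev}, we determine the proportionality degree of reverse sequential PAV exactly: it is $0$ for all $\ell<k$. The guarantee of this rule decays polynomially with the number of candidates.

Finally, in Section~\ref{sec:temp}, we transfer the positive result to temporal voting.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
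\toprule
Rule & Measure & Previously & This paper\\
\midrule
Sequential PAV & degree & about $0.7\ell-1$ for $k\le200$ & at least $2\ell/3-1$ for all $k$\\
 & positions needed & $O(\lambda^2/\alpha^2)$ & at most $\lceil 3(\lambda+1)/(2\alpha)\rceil$\\
Reverse seq.\ PAV & degree & unknown & $0$ for all $\ell<k$\\
 & positions needed & unknown & unbounded for all $\alpha<1$\\
\bottomrule
\end{tabular}
\caption{Worst-case guarantees of Thiele's sequential rules.}
\label{tab}
\end{table}

\subsection{Related Work}

The closest work is that of \citet{skowron21}. He reduced the proportionality degree of sequential PAV to the largest possible gain in the last step of the rule, and bounded this gain by an exact and a relaxed linear program. We use the same reduction, and our inequality~\eqref{eq:avg} is in the spirit of his relaxation. What is new is a solution of these inequalities for all $k$ at once. \citet{janson18} studied the same extremal quantity in connection with electoral thresholds. The averaging argument for PAV goes back to \citet{aziz17,aziz18}, and \citet{chandak} brought it to temporal voting.

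Both of Thiele's sequential rules are known to fail justified representation \citep{aziz17,pjr,aziznote}. These examples concern groups that deserve one seat. Sequential Phragm\'en also produces a ranking, and has proportionality degree $(\ell-1)/2$ \citep{skowron21}. Whether some ranking satisfies extended justified representation (EJR) in every prefix is a major open problem \citep{book,chandak}. To our knowledge, the best published approximation factor for it is $2$, attained by sequential Phragm\'en, and our result lowers this to $3/2$.

For a fixed committee size, much stronger guarantees have recently become available, including polynomial-time rules for full justified representation \citep{frank,teh} and for the core \citep{core}. These results do not address rankings.

\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$ and $H_t=\sum_{j=1}^t 1/j$, with $H_0=0$, and we denote Euler's constant by $\gamma$. An \emph{election} consists of a set $C$ of $m$ candidates, a set $N$ of $n$ voters, and a ballot $A_i\subseteq C$ for each $i\in N$. The \emph{satisfaction} of voter $i$ with $W\subseteq C$ is $\sat_i(W)=|A_i\cap W|$, and $\avg_S(W)$ is its average over a non-empty group $S\subseteq N$. The \emph{harmonic score} of $W$ is $\sum_{i\in N}H_{\sat_i(W)}$. Adding a candidate $c\notin W$ raises it by the \emph{gain}
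\[
\Delta(c\mid W)=\sum_{i:\,c\in A_i}\frac{1}{\sat_i(W)+1}.
\]
The \emph{loss} of a candidate $c\in W$ is $\Delta(c\mid W\setminus\{c\})$.

\begin{definition}
\emph{Sequential PAV} starts from $W_0=\varnothing$ and obtains $W_t$ from $W_{t-1}$ by adding a candidate of largest gain. \emph{Reverse sequential PAV} starts from $W_m=C$ and obtains $W_{t-1}$ from $W_t$ by deleting a candidate of smallest loss. For committee size $k$, each rule returns $W_k$. We set $W_k=C$ for $k>m$.
\end{definition}

All of our results hold for every way of breaking ties.

\subsection*{Proportionality Notions from Prior Work}

For a committee size $k$ and $\ell\in[k]$, a group $S$ is \emph{$\ell$-cohesive} if $|S|\ge \ell n/k$ and $|\bigcap_{i\in S}A_i|\ge\ell$.

\begin{definition}[\citealp{skowron21,book}]
The \emph{proportionality degree} $d(\ell,k)$ of a rule is the infimum of $\avg_S(W_k)$ over all elections with $m\ge k$ and all $\ell$-cohesive groups $S$. We put $d(\ell)=\inf_{k\ge\ell}d(\ell,k)$.
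\end{definition}

The corresponding notion for rankings asks how far down a group has to read.

\begin{definition}[\citealp{rankings}]
A rule provides \emph{$\kappa$-group representation} if for all $\alpha\in(0,1]$ and $\lambda\in\mathbb N$, every group $S$ with $|S|\ge\alpha n$ and $|\bigcap_{i\in S}A_i|\ge\lambda$ has $\avg_S(W_{\kappa(\alpha,\lambda)})\ge\lambda$.
\end{definition}

The last notion is, for $\beta=1$, the axiom EJR+ of \citet{ejrplus}, which implies EJR.

\begin{definition}
A committee $W$ of size $k$ provides \emph{$\beta$-EJR+} if for all $\ell\in[k]$, every group of at least $\beta\ell n/k$ voters who approve a common candidate outside $W$ contains a voter $i$ with $\sat_i(W)\ge\ell$.
\end{definition}

In our examples, we describe a group of voters by a probability distribution over ballots. A distribution with rational probabilities is realized exactly by finitely many voters.

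\section{Sequential PAV}\label{sec:seq}

In any committee of size $k$, the losses of the members sum to at most $n$, so some member has loss at most $n/k$. The difficulty with sequential PAV is that this member need not be the one added last. We show that the last one is never far from this bound. We use only the following property of the rule.

\begin{definition}
Let $c_1,\dots,c_k$ be distinct candidates and $W_t=\{c_1,\dots,c_t\}$. The sequence is \emph{greedy} if $\Delta(c_t\mid W_{t-1})\ge\Delta(c_q\mid W_{t-1})$ for all $1\le t\le q\le k$.
\end{definition}

\begin{theorem}\label{thm:gain}
In every election, every greedy sequence $c_1,\dots,c_k$ satisfies
\[
\Delta(c_k\mid W_{k-1})<\frac{3n}{2k}.
\]
\end{theorem}

The proof has two parts. The first bounds the last gain in terms of the final satisfactions alone. For an integer $p\ge1$ and $x\in[0,1)$, let
\[
g_p(x)=\frac{p}{\max(1,\lfloor px\rfloor)}-1 .
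\]

\begin{lemma}\label{lem:geo}
Let $c_1,\dots,c_k$ be a greedy sequence whose last gain is positive. Let $a_i=\sat_i(W_k)$ and $G(x)=\sum_{i\in N}g_{a_i+1}(x)$. Then
\[
k\cdot\Delta(c_k\mid W_{k-1})\le\exp\left(\int_0^1\ln G(x)\,dx\right).
\]
\end{lemma}

\begin{proof}
We count steps from the end. For $r\in[k]$, let $\delta_r=\Delta(c_{k-r+1}\mid W_{k-r})$ and $R(r)=\delta_1+\dots+\delta_r$. Since the sequence is greedy and gains can only fall as the committee grows, $0<\delta_1\le\dots\le\delta_k$.

When $r$ steps remain, each of the last $r$ candidates has gain at most $\delta_r$, and voter $i$ approves $a_i-\sat_i(W_{k-r})$ of them. Summing these gains voter by voter, we get
\begin{equation}\label{eq:avg}
\sum_{i\in N}\frac{a_i-\sat_i(W_{k-r})}{\sat_i(W_{k-r})+1}
=\sum_{q=k-r+1}^{k}\Delta(c_q\mid W_{k-r})\le r\delta_r .
\end{equation}

We next bound the left-hand side from below in terms of $R(r)$. For each voter $i$ and each $j\in[a_i]$, create a \emph{token} $(i,j)$ with
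\[
\text{weight }\ \frac1j,\qquad
\text{position }\ \frac{j+1}{a_i+1}\in(0,1],\qquad
\text{load }\ \frac{a_i+1}{j(j+1)} .
\]
Thus the load is the weight divided by the position. For $0\le b\le a_i$, the loads telescope:
\begin{equation}\label{eq:tel}
\sum_{j=b+1}^{a_i}\frac{a_i+1}{j(j+1)}=\frac{a_i+1}{b+1}-1=\frac{a_i-b}{b+1}.
\end{equation}
Say that token $(i,j)$ is \emph{collected} in the step in which the satisfaction of $i$ reaches $j$. The gain of a step is the total weight collected in it. By \eqref{eq:avg} and \eqref{eq:tel}, the tokens collected in the last $r$ steps have total weight $R(r)$ and total load at most $r\delta_r$.

Lay all tokens along the interval $[0,R(k)]$ in non-increasing order of position, each occupying a length equal to its weight. Let $\xi(y)$ be the position of the token at the point $y$, and let
\[
L(y)=\int_0^y\frac{dv}{\xi(v)} .
\]
As $1/\xi$ is non-decreasing, $L$ is convex, and every set of tokens of total weight $y$ has total load at least $L(y)$. Hence $L(R(r))\le r\delta_r$ for all $r\in[k]$.

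Extend $R$ linearly between consecutive integers. For $2\le r\le k$ and $z\in(r-1,r)$, the convexity of $L$ and the inequality $\delta_{r-1}\le\delta_r$ give
\[
L(R(z))\le (r-z)(r-1)\delta_{r-1}+(z-r+1)\,r\delta_r\le z\delta_r=zR'(z).
\]
Dividing by $zL(R(z))$ and integrating over $[1,k]$, we obtain
\begin{equation}\label{eq:int}
\ln k\le\int_1^k\frac{R'(z)}{L(R(z))}\,dz=\int_{\delta_1}^{R(k)}\frac{dy}{L(y)} .
\end{equation}

It remains to evaluate this integral. For $x\in[0,1)$, the tokens with position greater than $x$ fill an initial segment, say of length $y_x$. Token $(i,j)$ is among them if and only if $j\ge\max(1,\lfloor(a_i+1)x\rfloor)$. So \eqref{eq:tel} gives $L(y_x)=G(x)$. Every token collected in the last step has $j=a_i$, and hence position $1$. Therefore $y_x\ge\delta_1$ and $L(\delta_1)=\delta_1$. Finally, $1/L=\xi\cdot L'/L$ almost everywhere, and $\xi(y)$ is the length of the set $\{x\in[0,1):x<\xi(y)\}$. Exchanging the order of integration,
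\[
\int_{\delta_1}^{R(k)}\frac{dy}{L(y)}
=\int_0^1\!\int_{\delta_1}^{y_x}\frac{L'(y)}{L(y)}\,dy\,dx
=\int_0^1\ln G(x)\,dx-\ln\delta_1 .
\]
Together with \eqref{eq:int}, this proves the lemma.
\end{proof}

The second part bounds the geometric mean of $G$ by a weighted arithmetic mean, which splits into one term per voter. The following weight function works for all satisfaction levels at once. We verify this in Appendix~\ref{app}.

\begin{lemma}\label{lem:psi}
Let $\psi(x)=\min(1,18x)+12x^2+\frac32\cdot\mathbf 1[x\ge\frac23]$. Then
\[
\text{(i) }\ \int_0^1\ln\psi(x)\,dx>\ln 3.68,
\qquad\text{(ii) }\ \int_0^1\psi(x)g_p(x)\,dx<5.52\ \text{ for every integer }p\ge1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
We may assume that the last gain is positive. By Lemma~\ref{lem:geo}, Jensen's inequality, and Lemma~\ref{lem:psi},
\[
k\cdot\Delta(c_k\mid W_{k-1})
\le\frac{\exp\int_0^1\ln(\psi G)}{\exp\int_0^1\ln\psi}
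\le\frac{\sum_{i\in N}\int_0^1\psi\, g_{a_i+1}}{\exp\int_0^1\ln\psi}
<\frac{5.52\,n}{3.68}=\frac{3n}{2}.\qedhere
\]
\end{proof}

The proportionality guarantees now follow by standard arguments.

\begin{theorem}\label{thm:seq}
For sequential PAV and every committee size $k$, the following hold.
\begin{itemize}
\item[(i)] Every $\ell$-cohesive group $S$ has $\avg_S(W_k)>2\ell/3-1$.
\item[(ii)] The rule provides $\kappa$-group representation for $\kappa(\alpha,\lambda)=\lceil 3(\lambda+1)/(2\alpha)\rceil$.
\item[(iii)] The committee $W_k$ provides $\frac32$-EJR+.
\item[(iv)] For every non-empty $S\subseteq N$ and every $T\subseteq C$ with $|T|\le k|S|/n$, some $i\in S$ has $\sat_i(T)\le\frac52\sat_i(W_k)+\frac32$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $c\notin W_k$. Then the rule can take one more step, and the gain of that step is at least $\Delta(c\mid W_k)$. By Theorem~\ref{thm:gain},
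\begin{equation}\label{eq:loser}
\Delta(c\mid W_k)<\frac{3n}{2(k+1)} .
\end{equation}
If all voters in $S$ approve $c$, then $\Delta(c\mid W_k)\ge|S|/(\avg_S(W_k)+1)$ by convexity. Hence
\begin{equation}\label{eq:group}
\avg_S(W_k)>\frac{2(k+1)|S|}{3n}-1 .
\end{equation}
Parts (i) and (ii) are immediate if all commonly approved candidates of $S$ are elected, and follow from \eqref{eq:group} otherwise. In part (iii), inequality \eqref{eq:group} gives $\avg_S(W_k)>\ell-1$, so some voter in $S$ has satisfaction at least $\ell$. For part (iv), summing \eqref{eq:loser} over $T\setminus W_k$ gives
\[
\sum_{i\in S}\frac{\sat_i(T\setminus W_k)}{\sat_i(W_k)+1}\le\frac{3n|T|}{2k}\le\frac32|S| .
\]
Thus some $i\in S$ has $\sat_i(T\setminus W_k)\le\frac32(\sat_i(W_k)+1)$, and we add $\sat_i(T\cap W_k)\le\sat_i(W_k)$.
\end{proof}

The slope $2/3$ cannot be improved by much. The exact linear programs of \citet{skowron21} put the limit at about $3/4$ or below. The next example gives a slightly weaker bound without a computer.

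\begin{proposition}\label{prop:upper}
For sequential PAV and every $\ell\ge1$, it holds that $d(\ell)<7\ell/9$.
\end{proposition}

\begin{proof}
Let $z$ be a large integer, $k=3z$, and $\rho=1/(z-1)$. A group $S$ of $\ell n/k$ voters approves $k$ candidates of its own and nothing else. There are two further sets of candidates, $X$ of size $2z$ and $Y$ of size $z$. A voter in $O=N\setminus S$ approves each candidate in $X$ with probability $\rho$, and one uniformly random candidate in $Y$, all independently. Let
\[
\mu_t=\Ex\left[\frac1{1+\mathrm{Bin}(t,\rho)}\right]=\frac{1-(1-\rho)^{t+1}}{(t+1)\rho}.
\]
Suppose that $t<2z$ candidates from $X$ and none from $Y$ have been elected. Then the remaining candidates in $X$ have gain $|O|\rho\mu_t$, and those in $Y$ have the smaller gain $|O|\mu_t/z$. So all of $X$ is elected before any of $Y$.

Since $|X\cup Y|=k$, some candidate in $Y$ is available in each of the first $k$ steps. Its supporters approve no other candidate in $Y$, so its gain is at least $|O|\mu_{2z}/z$. As $z\to\infty$,
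\[
\frac kn\cdot\frac{|O|\mu_{2z}}{z}\longrightarrow\frac32\left(1-e^{-2}\right)>\frac97 .
\]
For large $z$, each of the first $k$ steps therefore has gain above $9n/(7k)$. If $S$ receives $q\ge1$ seats, the last of them has gain $\ell n/(kq)$. Hence $q<7\ell/9$.
\end{proof}

\begin{remark}
The gap to PAV is caused by voters who approve few winners. Suppose that $a_i+1\ge P\ge2$ for all $i\in N$. For $p\ge P$, we have $g_p(x)\le 2/x$ on $(0,2/P)$ and $g_p(x)\le 1/(x-1/P)-1$ on $[2/P,1)$. The logarithm of the first bound integrates to $(2/P)\ln(eP)$, and that of the second to $0$. So Lemma~\ref{lem:geo} gives Theorem~\ref{thm:gain}, as a weak inequality, with $(eP)^{2/P}$ in place of $3/2$. This factor tends to $1$ as $P$ grows.
\end{remark}

\section{Reverse Sequential PAV}\label{sec:rev}

At first sight, the reverse rule looks easier to analyze. The candidate deleted from $W_t$ has loss at most $n/t$, so its supporters are well represented at that moment. However, they may lose their other representatives later, and a deleted candidate never returns. We show that a small minority can steer this process, so that the remaining candidates become slowly but steadily less popular with everyone else.

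\begin{theorem}\label{thm:rev}
Let $s\in(0,1)$ be rational, let $\eta=(1-s)/40$, and let $M\ge2$ be an integer. There is an election with $2M$ candidates and a group $S$ of $sn$ voters who approve at least $M$ common candidates, such that reverse sequential PAV gives
\[
\avg_S(W_k)\le k\,(k/M)^{\eta}\qquad\text{for all }2\le k\le M .
\]
\end{theorem}

\begin{proof}
Let $C=[2M]$. A voter in $S$ approves candidate $j$ with probability $\varphi_j$, and a voter outside $S$ approves it with probability $\theta_j$, independently across candidates, where
\[
\varphi_j=\min\bigl(1,(j/M)^{\eta}\bigr),\qquad \theta_j=1/\sqrt j .
\]
We deal with irrational probabilities at the end. All voters in $S$ approve the candidates $M,\dots,2M$. We claim that for every $t\ge3$, candidate $t$ has strictly the smallest loss in the committee $[t]$.

Fix $j<t$. Consider a voter with approval probabilities $\pi_1,\pi_2,\dots$, and let $Z$ be the number of candidates in $[t]\setminus\{j,t\}$ that she approves. If she approves both or neither of $j$ and $t$, she contributes equally to the two losses. Otherwise she contributes $1/(Z+1)$ to one of them. So her expected contribution to the loss of $j$ minus the loss of $t$ is
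\[
\bigl(\pi_j(1-\pi_t)-\pi_t(1-\pi_j)\bigr)\,\Ex\left[\frac1{Z+1}\right]=(\pi_j-\pi_t)\,\Ex\left[\frac1{Z+1}\right].
\]

For a voter outside $S$, we have $\Ex[Z]\le\sum_{h=1}^t h^{-1/2}\le2\sqrt t-1$. By Jensen's inequality, her expected contribution is at least
\[
\frac{\theta_j-\theta_t}{2\sqrt t}=\frac{\sqrt{t/j}-1}{2t}\ge\frac{\ln(t/j)}{4t}.
\]

For a voter in $S$, note that $\varphi$ is non-decreasing and that $\varphi_h\ge\varphi_t(h/t)^\eta\ge\varphi_t h/t$ for $h\le t$. Using $t\ge3$, we obtain
\[
0\le\varphi_t-\varphi_j\le\varphi_t\,\eta\ln(t/j),
\qquad
\Ex[Z]\ge\sum_{h=1}^{t-2}\varphi_h\ge\varphi_t\frac{(t-1)(t-2)}{2t}\ge\frac{\varphi_t\,t}{9}.
\]
Moreover,
\[
\Ex\left[\frac1{Z+1}\right]=\int_0^1\Ex\bigl[(1-x)^Z\bigr]\,dx
=\int_0^1\prod_{h\in[t]\setminus\{j,t\}}(1-\varphi_hx)\,dx
\le\int_0^1e^{-x\Ex[Z]}\,dx\le\frac1{\Ex[Z]} .
\]
So her expected contribution is at least $-9\eta\ln(t/j)/t$.

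In total, the loss of $j$ exceeds the loss of $t$ by at least
\[
\frac{n\ln(t/j)}{t}\left(\frac{1-s}{4}-9s\eta\right)>0,
\]
which proves the claim. The claim consists of finitely many strict inequalities between polynomials in the probabilities. It therefore remains true when we replace each irrational probability by a slightly smaller rational one, and this gives a finite election.

By the claim, the rule deletes the candidates in the order $2M,2M-1,\dots,3$. Thus $W_k=[k]$ for $k\ge2$, and $\avg_S(W_k)\le\sum_{j=1}^k\varphi_j\le k(k/M)^\eta$.
\end{proof}

\begin{corollary}
For reverse sequential PAV, $d(\ell,k)=0$ for all $1\le\ell<k$, and $d(k,k)=k$. The rule does not provide $\kappa$-group representation for any function $\kappa$, even for a single value $\alpha<1$ and $\lambda=1$.
\end{corollary}

\begin{proof}
For $\ell<k$, apply Theorem~\ref{thm:rev} with $s=\ell/k$ and let $M\to\infty$. For group representation, do the same with a rational $s\in[\alpha,1)$ and $k=\max(2,\kappa(\alpha,1))$. If $\ell=k$, then at least $k$ candidates are approved by all voters. Every other candidate has a strictly smaller loss than these, and is deleted before them.
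\end{proof}

The construction needs many more candidates than seats. This is unavoidable, since the guarantee decays no faster than a power of $k/m$.

\begin{proposition}
Under reverse sequential PAV, if a group $S$ of $sn$ voters approves a common candidate outside $W_k$, then $\avg_S(W_k)\ge sk\,(k/m)^{(1-s)/s}-1$.
\end{proposition}

\begin{proof}
Each voter contributes at most $1$ to the sum of the losses in $W_r$, so the candidate deleted from $W_r$ has loss at most $n/r$. Suppose that the common candidate is deleted from $W_t$, where $k<t\le m$. Then $\sum_{i\in S}1/\sat_i(W_t)\le n/t$. So the harmonic mean of the satisfactions in $S$ is at least $st$, and hence so is their geometric mean.

From $W_t$ to $W_k$, the harmonic score falls by at most $\sum_{r=k+1}^t n/r\le n\ln(t/k)$, and no voter's term increases. Using $H_u\ge\ln u+\gamma$ at $W_t$ and $H_u\le\ln(u+1)+\gamma$ at $W_k$, we get
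\[
\ln\bigl(\avg_S(W_k)+1\bigr)\ge\frac1{|S|}\sum_{i\in S}\ln\bigl(\sat_i(W_k)+1\bigr)
\ge\ln(st)-\frac1s\ln\frac tk=\ln(sk)-\frac{1-s}{s}\ln\frac tk .
\]
The statement follows from $t\le m$.
\end{proof}

\section{Temporal Voting}\label{sec:temp}

In a temporal election, one candidate is chosen in each round, and a voter's satisfaction is the number of rounds in which she approves the choice. \citet{phillips} call a group $S$ \emph{$(\sigma,\tau)$-cohesive} if there are $\tau$ rounds, each with a candidate approved by at least $\sigma$ members of $S$. Their axiom EJR+ sets the entitlement of such a group at $\lfloor\sigma\tau/n\rfloor$, and they meet it by local search. A single greedy pass already achieves two thirds of this, up to an additive $1$.

\begin{proposition}
Consider the rule that repeatedly picks an undecided round and a candidate for it, so as to maximize the gain in harmonic score. In its outcome, every $(\sigma,\tau)$-cohesive group has a member with satisfaction above $2\sigma\tau/(3n)-1$.
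\end{proposition}

\begin{proof}
Regard each pair of a round and a candidate as a candidate. A pair that is chosen later was also available earlier, so the first $\tau$ chosen pairs form a greedy sequence. Just before step $\tau$, one of the group's $\tau$ rounds is undecided. By Theorem~\ref{thm:gain}, the group's candidate in that round has gain below $3n/(2\tau)$. Hence one of its at least $\sigma$ supporters in the group has a current satisfaction $u$ with $1/(u+1)<3n/(2\sigma\tau)$. Satisfactions do not decrease afterwards.
\end{proof}

\section{Conclusion}

Thiele's two sequential rules optimize the same score, but only one of them is proportional in the worst case. Sequential PAV has a proportionality degree between $2\ell/3-1$ and $7\ell/9$, while that of reverse sequential PAV is zero.

The exact slope for sequential PAV remains open. Our proof compares each elected candidate only with the average of the later ones, and a tight bound will probably have to treat them separately. It also remains open whether some ranking satisfies EJR exactly in every prefix.

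\appendix

\section{Omitted Proof from Section~\ref{sec:seq}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
For part (i), observe that
\[
\psi(x)\ge\min(1,18x)\cdot(1+12x^2)\cdot\left(1+\frac{\frac32\cdot\mathbf 1[x\ge\frac23]}{1+12x^2}\right).
\]
We integrate the logarithms of the three factors over $[0,1]$. The first gives $-1/18>-0.0556$. The second gives
\[
\ln13-2+\frac{\arctan\sqrt{12}}{\sqrt3}>1.3095 .
\]
For the third, the mean of $1+12x^2$ on $[\frac23,1]$ is $85/9$, and $y\mapsto\ln(1+\frac{3}{2y})$ is convex. By Jensen's inequality, this factor gives at least $\frac13\ln\frac{197}{170}>0.0491$. The total exceeds $1.3030>\ln3.68$.

For part (ii), we have $g_1=0$, so let $p\ge2$. Write $\int_0^1\psi g_p=I_p+J_p+K_p$, according to the three terms of $\psi$. By \eqref{eq:tel},
\[
g_p(x)=\sum_{j=1}^{p-1}\frac{p}{j(j+1)}\cdot\mathbf 1\left[x<\frac{j+1}{p}\right].
\]
Hence $\int_0^1g_p=H_{p-1}$, and
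\[
I_p=H_{p-1}-\int_0^{1/18}(1-18x)\,g_p(x)\,dx,
\qquad
J_p=\frac4{p^2}\sum_{j=1}^{p-1}\frac{(j+1)^2}{j}=2+\frac6p+\frac{4(H_{p-1}-2)}{p^2}.
\]
Since $g_p=p-1$ on $[0,2/p)$, we have
\begin{equation}\label{eq:I}
I_p=H_{p-1}-\frac{p-1}{36}\qquad\text{for }p\le36 .
\end{equation}

\medskip\noindent\emph{Case 1: $2\le p\le5$.} Direct evaluation gives the following values.
\begin{center}\small
\begin{tabular}{c|ccc|c}
\toprule
$p$ & $I_p$ & $J_p$ & $K_p$ & sum\\
\midrule
2 & $35/36$ & $4$ & $1/2$ & $<5.48$\\
3 & $13/9$ & $34/9$ & $1/4$ & $<5.48$\\
4 & $7/4$ & $83/24$ & $1/4$ & $<5.46$\\
5 & $71/36$ & $241/75$ & $5/24$ & $<5.40$\\
\bottomrule
\end{tabular}
\end{center}

For the other two cases, let $p\ge6$. The sequence $H_{p-1}-p/10$ is largest at $p\in\{10,11\}$, where it is below $2$. Thus $J_p\le2+6.4/p$. From $\lfloor px\rfloor>px-1$ we get
\[
K_p\le\frac32\int_{2/3}^1\left(\frac p{px-1}-1\right)dx
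=\frac32\left(\ln\frac32-\frac13+\ln\frac{2p-2}{2p-3}\right)
\le0.109+\frac{3}{2(2p-3)}\le0.109+\frac1p .
\]
Therefore
\begin{equation}\label{eq:JK}
J_p+K_p\le2.109+7.4/p .
\end{equation}
We also use the standard estimate $H_{p-1}\le\ln p+\gamma-1/(2p)$.

\medskip\noindent\emph{Case 2: $6\le p\le36$.} By \eqref{eq:I}, \eqref{eq:JK}, and $\gamma+1/36<0.605$, the sum is at most
\[
F(p)=\ln p-\frac p{36}+\frac{6.9}{p}+2.714 .
\]
We have $F'(p)=-(p^2-36p+248.4)/(36p^2)$. So the maximum of $F$ on $[6,36]$ is attained at $6$ or at the larger root $p^*=18+\sqrt{75.6}$. The values there are $F(6)<5.49$ and $F(p^*)<5.516$.

\medskip\noindent\emph{Case 3: $p\ge37$.} We have $g_p(x)+1=p$ on $[0,2/p)$, and $g_p(x)+1\ge1/x$ on $[2/p,1/18]$. Hence
\[
\int_0^{1/18}(1-18x)\,g_p(x)\,dx
\ge\left(2-\frac{36}p\right)+\left(\ln\frac p{36}-1+\frac{36}p\right)-\frac1{36}
=\ln\frac p{36}+\frac{35}{36}.
\]
It follows that $I_p\le\gamma+\ln36-35/36<3.19$. By \eqref{eq:JK}, the sum is below $3.19+2.109+0.2<5.52$.
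\end{proof}

\end{document}
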